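\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Forked Tilings and the Realization Problem for Intermediate Subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of which finite lattices are formed by the intermediate subfactors of a finite-index inclusion $N\subset M$ of II$_1$ factors. We show that if intermediate subfactors are counted up to conjugation by unitaries of $N'\cap M$, then every finite lattice occurs, and so does every finite partially ordered set with a least and a greatest element. The inclusion can be taken hyperfinite and of finite depth, with $N'\cap M$ abelian.

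We also realize the height two lattice with $n$ atoms, for every $n\geq 2$, with no identifications and with $N'\cap M=\C^2$. Our inclusions are reducible, and the problem for irreducible inclusions remains open.
\end{abstract}

\section{Introduction}

When a finite group $K$ acts outerly on a II$_1$ factor $R$ and $H$ is a subgroup, the factors between $R\rtimes H$ and $R\rtimes K$ correspond to the groups between $H$ and $K$. Watatani showed that the intermediate subfactors of any irreducible finite-index inclusion form a finite lattice, and asked which finite lattices arise \cite{W}. For groups the answer is not all of them: a recent preprint \cite{OA} proves that some finite lattice is not the congruence lattice of a finite algebra, and therefore not a subgroup interval.

For subfactors the known positive results concern particular families. Watatani realized all but two of the lattices with at most six elements, and Aschbacher supplied those two \cite{As}. Xu realized the height two lattice with $n$ atoms for every even $n$ \cite{X}. Hu, Ma and Shi recently computed the lattices of a family of permutation crossed products, which turn out to be subgroup intervals \cite{HMS}.

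The question makes sense for reducible inclusions as well. The unitary group of $N'\cap M$ then acts on the intermediate subfactors, and there may be infinitely many of them even when $N'\cap M$ is abelian \cite{TW}. We therefore look at the orbits, ordered by inclusion of representatives. For an irreducible inclusion this is Watatani's lattice. In the present work we solve the realization problem in this setting.

\begin{theorem}\label{main}
Let $L$ be a finite partially ordered set with least element $0$ and greatest element $1$. There are an inclusion $N\subseteq M$ of hyperfinite II$_1$ factors, with finite index, finite depth and abelian relative commutant, and intermediate subfactors $P_x$, $x\in L$, such that:\\
(i) $P_0=N$, $P_1=M$, and $P_x\subseteq P_y$ whenever $x\leq y$.\\
(ii) If $uP_xu^*\subseteq P_y$ for some unitary $u\in N'\cap M$, then $x\leq y$.\\
(iii) Every intermediate subfactor is equal to $uP_xu^*$ for a unique $x\in L$ and some unitary $u\in N'\cap M$.
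\end{theorem}

This falls short of the question as Watatani posed it, since the inclusions are not irreducible. The conjugations cannot be removed without answering that question: we will see in \ref{literal} that realizing every lattice with no identifications, even by reducible inclusions, is equivalent to realizing every lattice by irreducible ones. In height two they can be removed, for odd as well as even numbers of atoms.

\begin{theorem}\label{heighttwo}
For every $n\geq 2$ there is a finite-index inclusion $N\subset M$ of hyperfinite II$_1$ factors with $N'\cap M=\C^2$ which has exactly $n$ intermediate subfactors other than $N$ and $M$, none containing another.
\end{theorem}

The plan of the proof has a parallel in Grossman's work on forked Temperley-Lieb algebras \cite{G}, which continues \cite{GJ}. There each prong of the fork in the graph $D_n$ supplies a projection which, adjoined to $N$, generates an intermediate subfactor. A conditional expectation argument shows that every quadrilateral of the kind considered comes from a fork. Positivity, through a theorem of Evans and Gould \cite{EG}, then decides which of the formally possible forks exist.

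Our proof has three similar steps, with a group-graded matrix algebra in place of the Temperley-Lieb and string algebras. Intermediate subfactors then correspond to tilings of a subset of a finite group, and hence to factorizations of a polynomial. Among the formal factorizations, only those with nonnegative coefficients give subfactors. The new point is that this selection can be programmed. We attach to each two-pronged fork a polynomial with one negative coefficient, which either prong is able to cancel, and we describe $L$ by a system of such forks.

\section{Background}
\subsection{Intermediate subfactors of reducible inclusions}

We refer to \cite{J} and \cite{JS} for the index, the basic construction and bimodules. Throughout, $R$ is the hyperfinite II$_1$ factor, $tr$ is the normalized trace, and $E_P$ is the trace-preserving conditional expectation onto $P$. An intermediate subfactor is always required to be a factor. The following dichotomy is due to Khoshkam and Mashhood \cite{KM}; we include the short proof.

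\begin{lemma}\label{km}\textbf{(Khoshkam-Mashhood)}
Suppose that $N\subset M$ has finite index and finitely many intermediate subfactors. Then each of them either contains $N'\cap M$ or commutes with it.
\end{lemma}

\begin{proof}
Let $Z=N'\cap M$ and let $P$ be an intermediate subfactor. The unitary group of $Z$ is connected and the orbit of $P$ is finite, so every unitary of $Z$ normalizes $P$. Differentiating, $[h,P]\subseteq P$ for $h\in Z$. For $y\in P$ the commutator $[h-E_P(h),y]$ lies both in $P$ and in the kernel of $E_P$, so it vanishes. Since $E_P(h)\in Z$, we get $Z=(Z\cap P)+(Z\cap P')$. If $a\in Z\cap P$ and $b\in Z\cap P'$ were nonzero with trace zero, then $ab$ would be a nonzero element of $Z$ orthogonal to both summands. So one of the summands is $\C$.
\end{proof}

\begin{corollary}\label{literal}
If every finite lattice is the full ordered set of intermediate subfactors of a finite-index inclusion, then every finite lattice occurs for an irreducible finite-index inclusion.
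\end{corollary}

\begin{proof}
Given $L$, realize two copies of $L$ with the top of one glued to the bottom of the other, and let $P$ be the subfactor at the gluing point. Both $N\subset P$ and $P\subset M$ have lattice $L$. If $P$ commutes with $N'\cap M$ the first is irreducible, and if $P$ contains $N'\cap M$ the second is.
\end{proof}

\subsection{Diagonal subfactors}\label{diagonal}

We recall a standard construction (see \cite{Bs}, \cite{P}). Let $\theta$ be an outer action of a finite group $G$ on $R$, and let $F$ be a nonempty subset of $G$. Let $A$ be the full matrix algebra with matrix units $e_{g,h}$, $g,h\in F$. Put
\[
M=A\otimes R,\qquad \pi(r)=\sum_{g\in F}e_{g,g}\otimes\theta_g^{-1}(r),\qquad N=\pi(R).
\]
We call $N\subseteq M$ the \textit{diagonal subfactor} of $F$, and we identify $A$ with $A\otimes 1$. The algebra $A$ is graded by the subspaces
\[
A_k=\spn\{e_{g,h}: gh^{-1}=k\},\qquad k\in G.
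\]

\begin{lemma}\label{basic}
We have:\\
(i) $A_k=\{m\in M: m\pi(r)=\pi(\theta_k(r))m \text{ for all } r\in R\}$. In particular $N'\cap M$ is the algebra $A_1$ of diagonal matrices.\\
(ii) $M=\spn NA$, and $E_N(a)=tr(a)1$ for $a\in A$.\\
(iii) $N\subseteq M$ has index $|F|^2$ and finite depth.
\end{lemma}

\begin{proof}
The relation in (i) says that each entry of $m$ satisfies $m_{g,h}\theta_{h^{-1}}(r)=\theta_{g^{-1}k}(r)m_{g,h}$. By outerness this holds exactly when $m_{g,h}$ is a scalar for $gh^{-1}=k$ and zero otherwise. For (ii), note that $\pi(\theta_g(r))e_{g,h}=e_{g,h}\otimes r$ and $tr(\pi(r)a)=tr(r)tr(a)$. It follows that $L^2(M)$ is a sum of $|F|^2$ bimodules, each of which is $L^2(N)$ twisted by some $\theta_k$. There are finitely many such bimodules and they are closed under tensor products, which gives (iii).
\end{proof}

\section{Intermediate subfactors in the diagonal family}
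\subsection{Tilings}

\begin{definition}
A tiling of $F\subseteq G$ is a pair $(X,Y)$ of subsets of $G$ such that multiplication is a bijection $X\times Y\rightarrow F$. For $g\in G$, the tiling $(Xg,g^{-1}Y)$ is said to be equivalent to $(X,Y)$.
\end{definition}

A tiling gives matrix units
\[
w_{a,a'}=\sum_{b\in Y}e_{ab,a'b}\ \in A_{aa'^{-1}},\qquad a,a'\in X.
\]
Let $B(X,Y)$ be their span, a unital subalgebra of $A$, and let
\[
P(X,Y)=\spn NB(X,Y).
\]
Equivalent tilings give the same algebras.

\begin{lemma}\label{tilingfactor}
$P(X,Y)$ is an intermediate subfactor, and $P(X,Y)\cap A=B(X,Y)$.
\end{lemma}

\begin{proof}
It is a $*$-algebra by \ref{basic}(i). If $\{b_i\}$ is an orthonormal basis of $B(X,Y)$, then by \ref{basic}(ii) the map $m\mapsto\sum_i E_N(mb_i^*)b_i$ is a normal idempotent onto $P(X,Y)$ which sends $A$ onto $B(X,Y)$. So $P(X,Y)$ is a von Neumann algebra with the stated intersection. Its center lies in $N'\cap M\subseteq A$, and hence in the center of the matrix algebra $B(X,Y)$.
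\end{proof}

If $G$ has no elements of small order, there are no other intermediate subfactors up to conjugacy. The algebraic part of the proof is a special case of the structure theory of graded simple algebras (compare \cite{BSZ}).

\begin{proposition}\label{alltilings}
Suppose that every nonidentity element of $G$ has order greater than $|F|$. Then every intermediate subfactor of the diagonal subfactor of $F$ is equal to $uP(X,Y)u^*$ for a tiling $(X,Y)$ of $F$ and a unitary $u\in N'\cap M$.
\end{proposition}

\begin{proof}
Let $P$ be an intermediate subfactor. Since $E_P$ is an $N$-bimodule map, \ref{basic}(i) shows that it preserves each $A_k$. Thus $B=P\cap A=E_P(A)$ is the direct sum of the spaces $B_k=P\cap A_k$, and $P=E_P(M)=\spn NB$.

Let $q_1,\dots,q_l$ be the minimal projections of the abelian algebra $B_1$, and write $q_i=\sum_{g\in Y_i}e_{g,g}$. If $v\in q_jB_kq_i$ is nonzero, then $v^*v\in\C q_i$ and $vv^*\in\C q_j$. So $v$ is a multiple of a partial isometry from $q_i$ onto $q_j$, and $kY_i=Y_j$. When $i=j$, this makes $Y_i$ a union of cosets of $\langle k\rangle$, so $k=1$ by the hypothesis on orders. Hence $q_iBq_i=\C q_i$.

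It also follows that $q_jBq_i\neq 0$ is an equivalence relation on the indices. The sum of the $q_i$ over a class commutes with $B$ and with $N$, so it is central in $P$. Since $P$ is a factor, there is only one class. Choose $a_i\in G$ and $v_i\in B_{a_i}$ with $v_i^*v_i=q_1$ and $v_iv_i^*=q_i$. As $v_i^*Bv_j\subseteq\C q_1$, the elements $v_iv_j^*$ span $B$.

Now $F$ is the disjoint union of the sets $Y_i=a_iY_1$, so $X=\{a_1,\dots,a_l\}$ and $Y=Y_1$ form a tiling. Write $v_i=\sum_{b\in Y}\lambda_{i,b}e_{a_ib,b}$ with $|\lambda_{i,b}|=1$, and let $u=\sum_{i,b}\lambda_{i,b}e_{a_ib,a_ib}$. Then $u$ is a unitary in $N'\cap M$ and $uw_{a_i,a_j}u^*=v_iv_j^*$. Therefore $uP(X,Y)u^*=P$.
\end{proof}

\subsection{Example: a negative coefficient which can be cancelled in several ways}

Remove the four corners from a $4\times4$ square in $\Z^2$. The remaining twelve cells can be tiled by horizontal dominoes, and also by vertical dominoes. They cannot be tiled by $2\times 2$ squares, although they are the sum of four such squares minus a fifth. We need a version of this example in four variables:
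\[
\Theta=-1+\sum_{s=1}^4\,(z_s+z_s^{-1}).
\]
It rests on the identity $(1-z+z^2)(1+z)=1+z^3$, which underlies the classical failure of unique factorization for polynomials with nonnegative coefficients \cite{NH}.

\begin{lemma}\label{theta}
For distinct $i,j\in\{1,2,3,4\}$, the Laurent polynomials $\Theta(1+z_i)$ and $\Theta(1+z_i)(1+z_j)$ have all coefficients in $\{0,1\}$ and all exponents between $-1$ and $2$. The second has constant term $1$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\Theta(1+z_i)&=z_i^{-1}+z_i^2+(1+z_i)\sum_{s\neq i}(z_s+z_s^{-1}),\\
\Theta(1+z_i)(1+z_j)&=(z_i^{-1}+z_i^2)(1+z_j)+(1+z_i)(z_j^{-1}+1+z_j+z_j^2)\\
&\qquad+(1+z_i)(1+z_j)\sum_{s\neq i,j}(z_s+z_s^{-1}),
\end{align*}
and in each expansion no monomial occurs twice.
\end{proof}

\section{Forks in a partially ordered set}
\subsection{Description of the elements by forks}

Let $L$ be as in \ref{main}. The case $|L|=1$ is trivial, so we assume $0\neq 1$. Let $\cU$ be the collection of upward closed subsets of $L$ which contain $1$ and not $0$. It is closed under unions and intersections. For $x\in L$ put
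\[
\cU_x=\{U\in\cU: x\in U\}.
\]
Then $\cU_0=\emptyset$ and $\cU_1=\cU$. Moreover $\cU_x\subseteq\cU_y$ iff $x\leq y$, since for $x\neq0$ the set of elements above $x$ belongs to $\cU_x$.

\begin{definition}
A fork is a triple $(W;U,V)$, where $U$ and $V$ are members of $\cU$ neither of which contains the other, and $W$ is $U\cap V$ or $U\cup V$. We call $W$ the handle, and $U$ and $V$ the first and second prongs. A subset $\cS\subseteq\cU$ is supported if whenever it contains the handle of a fork, it contains at least one of the prongs.
\end{definition}

The three members of a fork are distinct. The next lemma is a reformulation of Birkhoff's duality between finite ordered sets and finite distributive lattices \cite{Bi}.

\begin{lemma}\label{birkhoff}
(i) If $x\leq y$, then $\cU_y\setminus\cU_x$ is supported.\\
(ii) Suppose that $\cS$ and $\cU\setminus\cS$ are both supported, and that $\cS$ is upward closed under inclusion. Then $\cS=\cU_x$ for some $x\in L$.
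\end{lemma}

\begin{proof}
(i) Suppose the handle $W$ contains $y$ and not $x$. If $W=U\cap V$, then both prongs contain $y$ and one of them omits $x$. If $W=U\cup V$, then both omit $x$ and one of them contains $y$.

(ii) If $\cS$ is empty take $x=0$. Otherwise, $\cS$ is closed under intersections because its complement is supported. So it has a smallest member $W$, and consists of all members of $\cU$ containing $W$. Suppose $W$ had two distinct minimal elements $x$ and $x'$. Neither could be $1$, so $(W;W\setminus\{x\},W\setminus\{x'\})$ would be a fork with its handle in $\cS$ and neither prong in $\cS$. Hence $W$ has a least element $x$, and $\cS=\cU_x$.
\end{proof}

\subsection{Determination of the positive products}

Let $\Phi$ be the set of forks. Take variables $z_{\phi,1},\dots,z_{\phi,4}$ for each $\phi\in\Phi$ and a variable $t_U$ for each $U\in\cU$. Let $\Lambda$ be the commutative ring of Laurent polynomials in all of these over $\Z$. It is a unique factorization domain, whose units are the monomials and their negatives. Write $\Theta_\phi$ for $\Theta$ in the variables of $\phi$, and define
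\[
(\alpha_{U,\phi},\beta_{U,\phi})=
\begin{cases}
(\Theta_\phi,\ 1) & \text{if $U$ is the handle of $\phi$,}\\
(1+z_{\phi,1},\ 1+z_{\phi,2}) & \text{if $U$ is the first prong of $\phi$,}\\
(1+z_{\phi,3},\ 1+z_{\phi,4}) & \text{if $U$ is the second prong of $\phi$,}\\
(1,\ 1) & \text{otherwise.}
\end{cases}
\]
For $U\in\cU$ and $\cS\subseteq\cU$ put
\[
\alpha_U=\prod_{\phi\in\Phi}\alpha_{U,\phi},\qquad
\beta_U=\prod_{\phi\in\Phi}\beta_{U,\phi},\qquad
h_U=\alpha_U+\beta_Ut_U,\qquad
f_\cS=\prod_{U\in\cS}h_U.
\]

\begin{lemma}\label{prime}
Each $h_U$ is irreducible in $\Lambda$.
\end{lemma}

\begin{proof}
Since $h_U$ is linear in $t_U$ with both coefficients nonzero, it suffices to show that $\alpha_U$ and $\beta_U$ are coprime. A prime factor of $\beta_U$ has the form $1+z_{\phi,2}$ or $1+z_{\phi,4}$, where $U$ is a prong of $\phi$. Its variable does not occur in $\alpha_U$, so it does not divide $\alpha_U$.
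\end{proof}

\begin{proposition}\label{positive}
(i) If $\cS$ is supported, then $f_\cS$ has all coefficients in $\{0,1\}$ and all exponents between $-1$ and $2$.\\
(ii) If $\cS$ is not supported, then $f_\cS$ has coefficients of both signs.\\
(iii) The constant term of $f_\cU$ is $1$.
\end{proposition}

\begin{proof}
Expanding the product,
\[
f_\cS=\sum_{\cT\subseteq\cS}\Big(\prod_{\phi\in\Phi}c_{\cT,\phi}\Big)\prod_{U\in\cT}t_U,
\qquad
c_{\cT,\phi}=\prod_{U\in\cS\setminus\cT}\alpha_{U,\phi}\prod_{U\in\cT}\beta_{U,\phi}.
\]
For different $\phi$ the polynomials $c_{\cT,\phi}$ involve disjoint sets of variables. So the coefficients of their product are the products of their coefficients.

The polynomial $c_{\cT,\phi}$ has one factor $1+z_{\phi,s}$ for each prong of $\phi$ in $\cS$, with different values of $s$ for the two prongs. It has a further factor $\Theta_\phi$ exactly when the handle lies in $\cS\setminus\cT$. If $\cS$ is supported, $\Theta_\phi$ never occurs alone, and (i) follows from \ref{theta}. If $\cS$ is not supported, then $c_{\emptyset,\phi}=\Theta_\phi$ for some $\phi$, which gives (ii). For $\cS=\cU$ we have $c_{\emptyset,\phi}=\Theta_\phi(1+z_{\phi,1})(1+z_{\phi,3})$ for every $\phi$, and (iii) follows from \ref{theta}.
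\end{proof}

\begin{remark}\label{tparts}
The $c_{\cT,\phi}$ are all nonzero. So for each $\cT\subseteq\cS$, some monomial of $f_\cS$ has $t$-part exactly $\prod_{U\in\cT}t_U$.
\end{remark}

\section{Subfactors coming from forked tilings}
\subsection{Definition}

We now move these polynomials into a finite group. It has to be nonabelian, since otherwise the two sets in a tiling could always be exchanged. Fix a prime $p\geq 7$ greater than the number of monomials of $f_\cU$. Let $G$ be the set of triples
\[
(k,v,c)\in(\Z/p)^{\Phi\times\{1,2,3,4\}}\times(\Z/p)^{\cU}\times\Z/p
\]
with the product
\[
(k,v,c)(k',v',c')=\Big(k+k',\ v+v',\ c+c'+\sum_{U\subsetneq V}v_Uv'_V\Big).
\]
The last term is bilinear, so $G$ is a group, of order a power of $p$.

For a monomial $\mu=z^kt^v$ of $\Lambda$, write $[\mu]=(k,v,0)\in G$. Then $[\mu][\nu]$ and $[\mu\nu]$ agree in the first two coordinates. If $\mu$ involves no $t_U$, then $[\mu]$ is central and $[\mu][\nu]=[\mu\nu]$. For supported $\cS$ let
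\[
F_\cS=\{[\mu]:\mu\text{ is a monomial of }f_\cS\}.
\]
By the bound on exponents in \ref{positive}(i), distinct monomials of $f_\cS$ give distinct elements of $F_\cS$. For $x\leq y$ we write $F_{x,y}=F_{\cU_y\setminus\cU_x}$, which is defined by \ref{birkhoff}(i).

\begin{definition}
The forked subfactor of $L$ is the diagonal subfactor of $F=F_{0,1}$, for an outer action of $G$ on $R$.
\end{definition}

\begin{lemma}\label{compose}
If $x\leq y\leq w$, then $(F_{x,y},F_{y,w})$ is a tiling of $F_{x,w}$.
\end{lemma}

\begin{proof}
Let $\cS=\cU_y\setminus\cU_x$ and $\cS'=\cU_w\setminus\cU_y$. Then $f_\cS f_{\cS'}=f_{\cU_w\setminus\cU_x}$, and all three polynomials have coefficients in $\{0,1\}$. So multiplication is a bijection from pairs of monomials $(\mu,\nu)$ of the factors to monomials of the product. Every member of $\cS$ contains $y$ and no member of $\cS'$ does, so no member of $\cS$ is contained in a member of $\cS'$. Hence $[\mu][\nu]=[\mu\nu]$ for all such pairs.
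\end{proof}

\subsection{Classification}

\begin{theorem}\label{classify}
Every tiling of $F$ is equivalent to $(F_{0,x},F_{x,1})$ for some $x\in L$.
\end{theorem}

\begin{proof}
Let $(X,Y)$ be a tiling. By \ref{positive}(iii) the identity of $G$ lies in $F$, so there is a $g\in X$ with $g^{-1}\in Y$. Passing to $(Xg^{-1},gY)$, we may assume that $X$ and $Y$ both contain the identity. Then both are subsets of $F$. Let $a$ and $b$ be the sums of those monomials of $f_\cU$ whose images lie in $X$ and in $Y$ respectively.

Let $\mu$ and $\nu$ be monomials of $a$ and $b$. Then $[\mu][\nu]=[\kappa]$ for a unique monomial $\kappa$ of $f_\cU$. Corresponding exponents of $\mu\nu$ and $\kappa$ are congruent modulo $p$ and differ by at most $5$, so $\mu\nu=\kappa$. Since $(X,Y)$ is a tiling, each $\kappa$ arises exactly once. Thus $ab=f_\cU$ in $\Lambda$.

By \ref{prime} and unique factorization, there are a subset $\cS\subseteq\cU$, a monomial $\xi$ and a sign $\epsilon$ such that
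\[
a=\epsilon\,\xi f_\cS,\qquad b=\epsilon\,\xi^{-1}f_{\cU\setminus\cS}.
\]
The coefficients of $a$ and $b$ are nonnegative. So by \ref{positive} both $\cS$ and $\cU\setminus\cS$ are supported, and $\epsilon=1$. The lowest exponent of each $t_U$ is zero in $a$ and also in $f_\cS$, so $\xi$ involves no $t_U$. Therefore $X=F_\cS[\xi]$ and $Y=[\xi]^{-1}F_{\cU\setminus\cS}$, and the tiling is equivalent to $(F_\cS,F_{\cU\setminus\cS})$.

Suppose that $U\in\cS$, $V\in\cU\setminus\cS$ and $U\subsetneq V$. By \ref{tparts} there are a monomial $\mu$ of $f_\cS$ with $t$-part $t_U$ and a monomial $\nu$ of $f_{\cU\setminus\cS}$ with $t$-part $t_V$. Then $[\mu][\nu]$ is an element of $F$ with last coordinate $1$. But every element of $F$ has last coordinate $0$. So $\cS$ is upward closed, and $\cS=\cU_x$ for some $x$ by \ref{birkhoff}(ii).
\end{proof}

\noindent\textbf{Proof of \ref{main}:}

\begin{proof}
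Let $N\subset M$ be the forked subfactor of $L$. By \ref{basic} it has finite index, finite depth and abelian relative commutant. Let $P_x=P(F_{0,x},F_{x,1})$, which is an intermediate subfactor by \ref{compose} and \ref{tilingfactor}.

(i) The sets $F_{0,0}$ and $F_{1,1}$ consist of the identity, so $P_0=N$ and $P_1=M$. Let $x\leq y$ and $a,a'\in F_{0,x}$. By \ref{compose},
\[
\sum_{b\in F_{x,1}}e_{ab,a'b}=\sum_{c\in F_{x,y}}\ \sum_{d\in F_{y,1}}e_{acd,a'cd},
\]
and $ac,a'c\in F_{0,y}$. So each of the matrix units defining $P_x$ is a sum of those defining $P_y$.

(ii) By \ref{tilingfactor}, $P_x\cap A_k\neq0$ iff $k\in F_{0,x}F_{0,x}^{-1}$. Conjugation by a unitary of $N'\cap M=A_1$ preserves each $A_k$. So $uP_xu^*\subseteq P_y$ implies
\[
F_{0,x}F_{0,x}^{-1}\subseteq F_{0,y}F_{0,y}^{-1}.
\]
For each $U\in\cU$ the coordinate $v_U$ is a homomorphism $G\rightarrow\Z/p$. By \ref{tparts} it takes a nonzero value on $F_{0,x}F_{0,x}^{-1}$ iff $U\in\cU_x$, and likewise for $y$. Hence $\cU_x\subseteq\cU_y$, that is, $x\leq y$.

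(iii) Nonidentity elements of $G$ have order at least $p>|F|$. So by \ref{alltilings} and \ref{classify}, every intermediate subfactor has the form $uP_xu^*$. The element $x$ is unique by (ii).
\end{proof}

\begin{corollary}
The partially ordered sets formed by the $N'\cap M$-conjugacy classes of intermediate subfactors of finite depth inclusions include every finite lattice. By \cite{OA}, they therefore include lattices which are not intervals in the subgroup lattice of any finite group.
\end{corollary}

\begin{proof}
The first statement is immediate from \ref{main}. The interval between $H$ and $K$ is the congruence lattice of the finite $K$-set $K/H$, and by \cite{OA} there is a finite lattice which is not the congruence lattice of any finite algebra.
\end{proof}

\begin{remark}
The theorem concerns intermediate factors. We do not claim that $P_x\cap P_y$ or $(P_x\cup P_y)''$ is a factor.
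\end{remark}

\subsection{Example: a fork with $n$ prongs and no conjugates}

We use the Galois theory of an outer action of a finite group $K$ on a II$_1$ factor $S$ (see \cite{NT}, \cite{JS}). The inclusion $S^K\subset S$ is irreducible, its intermediate algebras are the $S^H$ for subgroups $H$, and $[S:S^H]=|H|$. On $L^2(S)$, the operators implementing $K$ are linearly independent over $S$, and they span the bounded $S^K$-bimodule maps.

\medskip
\noindent\textbf{Proof of \ref{heighttwo}:}

\begin{proof}
Choose a prime $m\geq n+2$. Let $K$ be the symmetric group on $\{1,\dots,m\}$, let $H_1$ be the stabilizer of $1$, and let $H_2$ be the pointwise stabilizer of $1,\dots,n$. Let $K$ act on $S=R\otimes R$ through an outer action on the first factor. Choose isomorphisms $\gamma_i:R^{H_i}\rightarrow R$ and an outer automorphism $\sigma$ of $R$ of order $3$. Then $\pi_1=\gamma_1\otimes id$ and $\pi_2=\gamma_2\otimes\sigma$ are isomorphisms $\pi_i:S^{H_i}\rightarrow S$. Put
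\[
M=M_2(\C)\otimes S,\qquad N=\{\diag(\pi_1(y),\pi_2(y)):y\in S^K\}.
\]
Both corner inclusions are irreducible with finite index, so $[M:N]<\infty$.

Consider $L^2(M)$ as a bimodule over the copy of $1\otimes R$ in $N$. Its diagonal part and its two off-diagonal corners are multiples of three inequivalent irreducible bimodules, namely $L^2(R)$ twisted by the three powers of $\sigma$. Hence $N'\cap M=\C e_{11}+\C e_{22}$, and for any intermediate subfactor $P$ the expectation $E_P$ preserves these three parts.

Suppose first that $P$ contains a nondiagonal element. Then it contains a nonzero $v\in e_{11}Me_{22}$. The algebra $P\cap e_{11}Me_{11}$ contains $vv^*$ and is normalized by the unitaries of $N$. So its unit is a nonzero projection of $N'\cap M$, and $e_{11}\in P$. Since $P$ is a factor, $e_{11}$ and $e_{22}$ are equivalent in $P$. So the two corners of $P$ have the same index in $S$.

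As $H_1$ is maximal, the index of the first corner is $1$ or $m$. That of the second is $[H:H_2]$ for some subgroup $H\supseteq H_2$. If this were $m$, then $H$ would contain an $m$-cycle and a transposition, and so $H=K$. This is impossible because $[K:H_2]>m$. Both indices are therefore $1$, and $P=M$.

Now suppose that $P$ is diagonal and $P\neq N$. Compression to either corner is injective on the factor $P$. Since $H_1$ is maximal, it follows that
\[
P=\{\diag(\pi_1(y),\pi_2(\psi(y))):y\in S^{H_1}\}
\]
for a normal $*$-homomorphism $\psi:S^{H_1}\rightarrow S^{H_2}$ which fixes $S^K$ pointwise. Conversely each such $\psi$ gives a proper intermediate subfactor, and distinct $\psi$ give incomparable ones. It remains to count them.

Choose $k_i\in K$ with $k_i(1)=i$. The map $\psi E_{S^{H_1}}$ extends to a bounded $S^K$-bimodule map on $L^2(S)$, so $\psi=\sum_{i=1}^m c_ik_i$ on $S^{H_1}$ for some scalars $c_i$. For $y\in S^{H_1}$, multiplicativity of $\psi$ gives the operator identity
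\[
\sum_{i=1}^m c_i\big(k_i(y)-\psi(y)\big)\sum_{h\in H_1}k_ih=0 .
\]
By linear independence over $S$, $\psi$ is the restriction of $k_i$ for any $i$ with $c_i\neq0$. The same independence shows that the $m$ restrictions are distinct. Finally $k_i(S^{H_1})=S^{k_iH_1k_i^{-1}}$ is contained in $S^{H_2}$ iff $H_2$ fixes $i$, that is, iff $i\leq n$. So there are exactly $n$ choices of $\psi$.
\end{proof}

\end{document}
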